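\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\ZZ{{\mathbf Z}}
\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\PP{{\mathbf P}}
\def\AA{{\mathbf A}}
\def\<{\langle}
\def\>{\rangle}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

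\title{Frobenius positivity for toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hering, Musta\c{t}\u{a} and Payne proved that invariant curves detect nefness and ampleness of toric vector bundles, and that a nef toric vector bundle has a nonvanishing section at each point. We show that these results are the case $m=1$ of sharp theorems about invariant subvarieties of dimension $m$. Let $\cE$ be a toric vector bundle of rank $r$ on a projective toric variety $X$, and suppose that it is $F$-semipositive on the invariant subvarieties of dimension at most $m$. Then it is $F$-semipositive on all subvarieties of dimension at most $m$. Its global sections span at least $\min\{m,r\}$ dimensions of every fiber and at least $\min\{m+1,r\}$ dimensions of the general fiber. Moreover, $H^i(X,\cE)=0$ whenever $r<\binom{m+i}{i}$. It follows that $F$-semipositivity and $F$-ampleness in rank $r$ are detected by the invariant subvarieties of dimension at most $r$. Examples show that all of these bounds are optimal.
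\end{abstract}

\keywords{Toric variety, toric vector bundle, Frobenius amplitude}

\maketitle

\section{Introduction}

A line bundle on a complete toric variety that has nonnegative degree on the invariant curves is nef, is globally generated, and has no higher cohomology. Hering, Musta\c{t}\u{a} and Payne examined how much of this survives for toric vector bundles. The invariant curves still detect nefness and ampleness \cite[Theorem~2.1]{HMP}, and a nef bundle still has one section that does not vanish at a prescribed point \cite[Theorem~6.1]{HMP}. Global generation and vanishing fail, however, even for ample bundles. In this paper we show that the whole rank one picture is restored in rank $r$ when invariant curves are replaced by invariant subvarieties of dimension $r$. We also find the optimal statements for every dimension between $1$ and $r$.

The appropriate notions of positivity are $F$-semipositivity and $F$-ampleness. They are defined by the cohomology of Frobenius pullbacks, and were developed by Arapura \cite{Arapura} following Gieseker \cite{Gieseker}. On $\PP^1$ they are the same as nefness and ampleness. We will see that a toric vector bundle is $F$-semipositive exactly when none of its pullbacks by the power maps $t\mapsto t^q$ has higher cohomology. This is a finite condition in linear algebra.

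Let $\cE$ be a toric vector bundle of rank $r$ on a projective toric variety $X$, in any characteristic. The first main result is Theorem~\ref{criterion}. It states that if $\cE$ is $F$-semipositive or $F$-ample on the invariant subvarieties of dimension at most $m$, then it has the same property on all subvarieties of dimension at most $m$. If $m\geq r$, then it has that property on $X$ itself, however large the dimension of $X$ may be. In that case $\cE$ is globally generated and has no higher cohomology. Taking $m=1$ recovers the criterion of \cite{HMP}.

The other two main results describe what happens for smaller $m$. Suppose that $\cE$ is $F$-semipositive on the invariant subvarieties of dimension at most $m$. Theorem~\ref{vanishing} states that
\[
H^i(X,\cE)=0\qquad\text{whenever}\qquad r<\binom{m+i}{i}.
\]
For $m=1$ this is the range $i\geq r$ of Le Potier's theorem, obtained by Manivel \cite{Manivel} for ample bundles on smooth complex toric varieties. Theorem~\ref{sections} states that the global sections of $\cE$ span a subspace of dimension at least $\min\{m,r\}$ in every fiber, and at least $\min\{m+1,r\}$ in the fibers over the torus. For $m=1$ the first bound is \cite[Theorem~6.1]{HMP}, and the second strengthens it under the same hypothesis. Both theorems are proved for all complete toric varieties.

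In Section~\ref{examples} we show that none of these bounds can be improved. We also disprove the two most natural strengthenings of Theorem~\ref{criterion}. Global generation by itself is not detected by proper invariant subvarieties, even in rank two. And the criterion in terms of the rank fails without equivariance, even if one tests all subvarieties of dimension at most $r$.

The criterion of \cite{HMP} has been recast in terms of constructible sheaves by Treumann \cite{Treumann}, and extended to other group actions, for instance in \cite{BHN}. Di Rocco, Jabbusch and Smith \cite{DJS} characterized global generation by polytopes and showed that ampleness does not imply it even on $\PP^2$. N{\o}dland \cite{Nodland} gave further examples, and Laface \cite{Laface} proved global generation for adjoint symmetric powers. The results closest to ours are the sufficient conditions for the vanishing of higher cohomology on smooth projective toric varieties due to Perlman and Smith and, more generally, to Altmann, Hochenegger and Witt; see \cite{AHW1,AHW2}. Those conditions are imposed on the filtrations, or the associated divisors, on all of $X$. Ours involves only subvarieties whose dimension is bounded by the rank, and it is necessary as well as sufficient for the vanishing to hold for all Frobenius pullbacks.

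The main step in the proofs is in Section~\ref{direct}. There we push a bundle forward along a one-parameter subgroup, and show that this lowers $m$ by at most one. Restriction to a suitable invariant divisor instead lowers $i$ by one. The two operations use complementary parts of one filtration of the fiber, and Pascal's rule gives the binomial bound. The paper ends with two open questions.

\section{$F$-ample and $F$-semipositive toric vector bundles}

Throughout, $k$ is an algebraically closed field, and $X=X(\Delta)$ is a complete normal toric variety of dimension $n$ over $k$. Its torus is $T$, its character lattice is $M$, and the dual lattice is $N$; see \cite{Fulton}. A ray $\rho$ of $\Delta$ has primitive generator $v_\rho$ and divisor $D_\rho$. A maximal cone $\sigma$ has fixed point $x_\sigma$. An \emph{invariant subvariety} is the closure of an orbit. It is a toric variety for a quotient of $T$, and we choose a splitting of this quotient so that toric vector bundles restrict to toric vector bundles. A sheaf is \emph{acyclic} if its higher cohomology vanishes.

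We recall the definitions in \cite[Sections~1 and 3]{Arapura}. Let $\cE$ be a vector bundle on a projective scheme $Y$ with a very ample line bundle. In characteristic $p$, write $\cE^{(e)}$ for the pullback of $\cE$ by the $e$-th power of the absolute Frobenius. Then $\cE$ is \emph{$F$-semipositive} if the Castelnuovo--Mumford regularities of the $\cE^{(e)}$ are bounded above. It is \emph{$F$-ample} if, for each coherent sheaf $\cG$, the sheaf $\cE^{(e)}\otimes\cG$ is acyclic for $e\gg0$. In characteristic zero one spreads the data out over a finitely generated subring $R$ of $k$. The property is then required on all closed fibers over a dense open subset of $\Spec R$, with a common bound for the upper limits of the regularities in the semipositive case.

\begin{theorem}\label{criterion}
Let $\cE$ be a toric vector bundle of rank $r\geq 1$ on a projective toric variety, and let $m\geq1$.
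\begin{enumerate}
\item The bundle $\cE$ is $F$-semipositive on every closed subscheme of dimension at most $m$ if and only if it is $F$-semipositive on every invariant subvariety of dimension at most $m$.
\item The bundle $\cE$ is $F$-semipositive if and only if it is $F$-semipositive on every invariant subvariety of dimension at most $r$.
\end{enumerate}
Both statements also hold with ``$F$-ample'' in place of ``$F$-semipositive''.
\end{theorem}

We prove (i) in this section and (ii) in Section~\ref{vanishing_section}. The first task is to translate the hypothesis into toric language.

Let $F_q\colon X\to X$ be the toric Frobenius morphism, given by $\chi^w\mapsto\chi^{qw}$. It induces the toric Frobenius morphism of each invariant subvariety. We call a vector bundle $\cE$ on $X$ \emph{Frobenius acyclic} if $F_q^*\cE$ is acyclic for every $q\geq1$. We call it \emph{$m$-acyclic} if its restriction to every invariant subvariety of dimension at most $m$ is Frobenius acyclic. Every bundle is $0$-acyclic, and a bundle is $1$-acyclic exactly when it is nef on the invariant curves. Direct summands and extensions of $m$-acyclic bundles are $m$-acyclic.

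For $u\in M_\RR$, put
\[
\divisor(u)=\sum_\rho\<u,v_\rho\>D_\rho,\qquad
\Theta_u=\cO_X(\lfloor-\divisor(u)\rfloor).
\]
Thus $\chi^w$ is a section of $\Theta_u$ over $U_\sigma$ if and only if $w-u\in\sigma^\vee$. We have $\Theta_{u+w}=\chi^w\Theta_u$ for $w\in M$. Hence these sheaves fall into finitely many isomorphism classes, each of which occurs for a rational $u$. Sorting monomials by their classes modulo $qM$ gives, for any invariant Weil divisor $D$,
\begin{equation}\label{push}
F_{q*}\cO_X(D)\simeq\bigoplus_{w\in M/qM}
\cO_X\bigl(\lfloor (D+\divisor(w))/q\rfloor\bigr).
\end{equation}
This formula goes back to Thomsen \cite{Thomsen} and Bondal \cite{Bondal}. With $D=0$, it shows that \emph{$\cE$ is Frobenius acyclic if and only if all $\cE\otimes\Theta_u$ are acyclic}. In particular, $m$-acyclicity is the vanishing of finitely many cohomology groups.

The next three lemmas use standard techniques. The first is a cellular resolution in the sense of \cite{BS}; see \cite{HHL} for more general resolutions by the sheaves $\Theta_u$. The second extends the argument used for $\PP^n$ in \cite[Section~5]{Arapura}.

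\begin{lemma}\label{nef_twist}
Every nef line bundle $L$ on $X$ has a finite left resolution by finite direct sums of sheaves $\Theta_u$. Consequently, tensoring with $L$ preserves Frobenius acyclicity and $m$-acyclicity.
\end{lemma}

\begin{proof}
Write $L=\cO_X(D)$ with $D$ invariant, and let $P_D$ be the polytope of all $u$ with $D+\divisor(u)\geq0$. Since $L$ is globally generated, $\chi^w$ is a section of $L$ over $U_\sigma$ if and only if $P_D\cap(w-\sigma^\vee)$ is nonempty.

The hyperplanes $\<\,\cdot\,,v_\rho\>=j$, for $j\in\ZZ$, cut $P_D$ into a polyhedral complex. On the relative interior of a cell $c$, the sheaf $\Theta_u$ is a fixed subsheaf $\Theta_c$ of $L$, and $\Theta_c\subseteq\Theta_{c'}$ when $c'$ is a face of $c$. The cellular boundary maps therefore define a complex
\[
\cdots\to\bigoplus_{\dim c=1}\Theta_c\to\bigoplus_{\dim c=0}\Theta_c\to L\to0.
\]
Over $U_\sigma$, its $\chi^w$-component is zero if $P_D\cap(w-\sigma^\vee)$ is empty. Otherwise it is the augmented chain complex of this convex subcomplex. Hence the complex is exact.

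If $\cE$ is Frobenius acyclic, then tensoring the resolution of $L^q$ with $F_q^*\cE$ gives a left resolution of $F_q^*(\cE\otimes L)$ by acyclic sheaves. So $\cE\otimes L$ is Frobenius acyclic. The same argument applies on each invariant subvariety.
\end{proof}

\begin{lemma}\label{summand}
Let $L$ be an ample line bundle on $X$, and fix a sufficiently large integer $a$. For $q\gg0$, every $\Theta_u$ is isomorphic to a direct summand of $F_{q*}L^a$. Consequently, if $F_q^*\cE\otimes L^a$ is acyclic for infinitely many $q$, then $\cE$ is Frobenius acyclic.
\end{lemma}

\begin{proof}
Write $L^a=\cO_X(D)$, with $a$ so large that $P_D$ meets every coset of $M$ in $M_\RR$. Given $u$ and $q$, choose $w\in M$ with $w+qu\in P_D$. Then
\[
\frac{D+\divisor(w)}{q}=-\divisor(u)+\frac{D+\divisor(w+qu)}{q}.
\]
The last numerator is effective and its coefficients are bounded independently of $q$. So for large $q$ the summand of (\ref{push}) indexed by $w$ is $\Theta_u$. Only finitely many $u$ need to be considered. The last assertion follows from the projection formula.
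\end{proof}

\begin{lemma}\label{uniform}
Let $L$ be an ample line bundle and $\cG$ a coherent sheaf on $X$. There is an integer $b$ such that $\cE\otimes\cG\otimes L^a$ is acyclic for all $a\geq b$ and all Frobenius acyclic bundles $\cE$. If $\cG$ is supported on a union of invariant subvarieties of dimension at most $m$, then $b$ can be chosen to work for all $m$-acyclic bundles $\cE$.
\end{lemma}

\begin{proof}
Choose a left resolution of $\cG$, possibly infinite, whose $j$-th term is a sum of copies of $L^{-b_j}$. By Lemma~\ref{nef_twist} and the vanishing of cohomology in degrees above $n$, we may take $b=\max\{b_0,\ldots,b_n\}$.

In the second case, $\cG$ is killed by a product of ideals of invariant subvarieties of dimension at most $m$. So it has a finite filtration whose quotients are coherent sheaves on such subvarieties. Apply the first assertion on each of them.
\end{proof}

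\begin{proposition}\label{stability}
Let $\cE$ be a vector bundle on $X$, and let $g\colon X'\to X$ be a surjective toric morphism of complete toric varieties.
\begin{enumerate}
\item $\cE$ is Frobenius acyclic if and only if $g^*\cE$ is.
\item If $\cE$ is $m$-acyclic, then so is $g^*\cE$.
\item If $\cE$ is Frobenius acyclic, then it is $m$-acyclic for every $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fan of $g^{-1}(U_\sigma)$ has convex support, so $R^ig_*\cO_{X'}=0$ for $i>0$ by Demazure vanishing \cite[Section~3.5]{Fulton}. Let $M'\supseteq M$ be the character lattice of $X'$. The monomials regular on $g^{-1}(U_\sigma)$ are those with exponent in $M'\cap M_\QQ\cap\sigma^\vee$. Hence
\begin{equation}\label{push2}
Rg_*\cO_{X'}\simeq\bigoplus_{u\in (M'\cap M_\QQ)/M}\Theta_u.
\end{equation}
One of the summands is $\cO_X$, and $g$ commutes with $F_q$. So (i) follows from the projection formula. Since $g$ maps each invariant subvariety onto an invariant subvariety by a toric morphism, (i) implies (ii).

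For (iii), let $V$ be an invariant subvariety. If $X$ is projective, apply Lemma~\ref{uniform} to $\cO_V$ and the bundles $F_q^*\cE$, and then apply Lemma~\ref{summand} on $V$. In general, choose $g$ birational with $X'$ projective, and choose an invariant subvariety $V'$ of $X'$ that maps onto $V$. The projective case and (i), applied to $X'\to X$ and to $V'\to V$, give the assertion.
\end{proof}

The following proposition contains Theorem~\ref{criterion}(i). Its degeneration argument is the one in \cite[Theorem~2.1]{HMP}, with semicontinuity of cohomology in place of the constancy of degrees.

\begin{proposition}\label{comparison}
Let $\cE$ be a toric vector bundle and $L$ a very ample line bundle on $X$. The following are equivalent.
\begin{enumerate}
\item $\cE$ is $m$-acyclic.
\item $\cE$ is $F$-semipositive on every invariant subvariety of dimension at most $m$.
\item $\cE$ is $F$-semipositive on every closed subscheme of dimension at most $m$.
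\end{enumerate}
The analogues of {\rm (ii)} and {\rm (iii)} for $F$-ampleness are both equivalent to the existence of $q\geq 1$ such that $F_q^*\cE\otimes L^{-1}$ is $m$-acyclic.
\end{proposition}

\begin{proof}
Clearly (iii) implies (ii). Suppose first that $k$ has characteristic $p$. The variety $X$, its invariant subvarieties, and the sheaves of invariant divisors on them are defined over the prime field. The absolute Frobenius is the composition of $F_p$ with the automorphism induced by the Frobenius of $k$. This automorphism preserves all of these objects and commutes with every $F_q$. So we may interchange $\cE^{(e)}$ and $F_{p^e}^*\cE$ in any vanishing statement involving only these objects.

Let $V$ be an invariant subvariety. If $\cE|_V$ is $F$-semipositive, then $F_{p^e}^*\cE\otimes L^a$ is acyclic on $V$ for all $e$ and all large $a$. By Lemma~\ref{summand}, $\cE|_V$ is Frobenius acyclic. If $\cE|_V$ is $F$-ample, apply the definition to the finitely many sheaves $L^{-1}\otimes\Theta_u$ on $V$. It shows that $F_{p^e}^*\cE\otimes L^{-1}$ is Frobenius acyclic on $V$ for $e\gg0$. Thus (ii) implies (i) in both versions.

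Now let $Y$ be a closed subscheme of dimension at most $m$. By Borel's fixed point theorem, the closure of its $T$-orbit in the Hilbert scheme contains an invariant subscheme $Y_0$. So $Y_0$ is a flat limit of translates of $Y$ over a smooth curve. It is supported on invariant subvarieties of dimension at most $m$. Let $b$ be the integer given by the second part of Lemma~\ref{uniform} for $\cO_{Y_0}$. If $\cE'$ is an $m$-acyclic bundle that is isomorphic to all of its $T$-translates, then semicontinuity gives
\begin{equation}\label{semicont}
h^i(Y,\cE'\otimes L^a)\leq h^i(Y_0,\cE'\otimes L^a)=0
\qquad(i>0,\ a\geq b).
\end{equation}
If (i) holds, we may take $\cE'=\cE^{(e)}$. Then $\cE^{(e)}|_Y$ has regularity at most $b+m$, which proves (iii).

Suppose instead that $F_q^*\cE\otimes L^{-1}$ is $m$-acyclic, and fix $c\geq0$. We have
\[
F_q^*(F_s^*\cE\otimes L^{-c})\simeq F_s^*(F_q^*\cE\otimes L^{-1})\otimes L^{s-cq}.
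\]
By Lemma~\ref{nef_twist} and Proposition~\ref{stability}, the bundle $F_s^*\cE\otimes L^{-c}$ is therefore $m$-acyclic for $s\geq cq$. So (\ref{semicont}) applies to $\cE'=\cE^{(e)}\otimes L^{-c}$ for $e\gg0$. Hence, for each $a\in\ZZ$, the bundle $\cE^{(e)}\otimes L^a$ is acyclic on $Y$ for $e\gg0$. Every coherent sheaf on $Y$ has a left resolution by sums of powers of $L$, so $\cE|_Y$ is $F$-ample.

In characteristic zero, spread out $Y$, $\cE$ and the torus action over a finitely generated ring $R$. The $m$-acyclicity of a bundle is the vanishing of finitely many cohomology groups of sheaves that are flat over $R$. By semicontinuity, it holds over $k$ if it holds on one closed fiber, and then it holds over a dense open subset of $\Spec R$. This reduces the implications to characteristic $p$, except that we need a bound $b$ that is independent of the fiber. To get it, also spread out the degeneration of $Y$ to $Y_0$, together with the filtration and the finitely many terms of the resolutions used in Lemma~\ref{uniform}. By generic flatness these keep their properties on the fibers over a dense open subset, and the same $b$ works on all of those fibers.
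\end{proof}

\begin{remark}
An $F$-semipositive bundle is nef \cite[Section~3]{Arapura}. So the case $m=1$ shows that a toric bundle that is nef on the invariant curves is nef on all curves, and hence is nef. If it is ample on the invariant curves, then some $F_q^*\cE\otimes L^{-1}$ is nef, and hence $\cE$ is ample. This is \cite[Theorem~2.1]{HMP} for projective $X$. For complete $X$, nefness can be checked on a projective toric modification, and in the ample case $\det\cE$ is ample, so $X$ is projective.
\end{remark}

\section{Direct images along one-parameter subgroups}\label{direct}

We need the filtrations of Klyachko \cite{Klyachko}, in the interpolated form introduced by Payne \cite{Payne}; see also \cite[Section~5]{HMP}. Let $\cE$ be a toric vector bundle of rank $r$, and let $E$ be its fiber over the identity of $T$. As in \cite{HMP}, the function $\chi^{-u}$ has weight $u$, and $\cL_u=\cO_X(\divisor(u))$ for $u\in M$.

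For a maximal cone $\sigma$, there is an equivariant splitting $\cE\simeq\cL_{u_1}\oplus\cdots\oplus\cL_{u_r}$ over $U_\sigma$, where $u_1,\ldots,u_r$ are the weights of the fiber $\cE(x_\sigma)$. Let $E=\ell_1\oplus\cdots\oplus\ell_r$ be the corresponding decomposition into lines. For $v\in\sigma$ and $t\in\RR$, the subspace
\[
E^v(t)=\bigoplus_{\<u_j,v\>\geq t}\ell_j
\]
depends only on $\cE$, $v$ and $t$. It does not change if we refine the fan or replace $N$ by a sublattice of finite index.

A section of weight $u$ over $U_\sigma$ is determined by its value at the identity, and the values that occur form the subspace $\bigcap_{v\in\sigma}E^v(\<u,v\>)$. Similarly, if $D=\sum a_\rho D_\rho$ has real coefficients and $\sigma$ is any cone, then
\begin{equation}\label{invariants}
\Gamma\bigl(U_\sigma,\cE(\lfloor D\rfloor)\bigr)^T=\bigcap_{\rho\subseteq\sigma}E^{v_\rho}(-a_\rho).
\end{equation}
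The filtrations of $F_q^*\cE$ are $t\mapsto E^v(t/q)$. Comparing the invariant parts of the \v{C}ech complexes, we get
\begin{equation}\label{scaling}
H^i\bigl(X,(F_q^*\cE)(\lfloor D\rfloor)\bigr)^T\simeq H^i\bigl(X,\cE(\lfloor D/q\rfloor)\bigr)^T.
\end{equation}

\begin{proposition}\label{projection}
Let $\cE$ be an $m$-acyclic toric vector bundle on $X$, with $m\geq1$, and let $v\in N$ be primitive. There are a smooth projective toric variety $B$ of dimension $n-1$ and an $(m-1)$-acyclic toric vector bundle $\cF$ on $B$ such that
\[
\rk\cF\leq\dim E^v(0),
\]
and such that $H^i(X,\cE)^T$ embeds in $H^i(B,\cF)$ for every $i$.
\end{proposition}

\begin{proof}
We first replace $X$ by a family of nodal curves. This is a simple case of toric weak semistable reduction \cite{AK}. Write $N=N'\oplus\ZZ v$. Choose a finite set of rational hyperplanes in $N_\RR$ that includes $N'_\RR$ and covers all cones of codimension one in $\Delta$. Each of them is either the preimage of a hyperplane in $N'_\RR$, or the graph of a rational linear function $\lambda_j$ on $N'_\RR$.

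Choose a smooth projective fan $\Delta_B$ in $N'_\RR$ that refines the decomposition given by the former hyperplanes and by the hyperplanes $\lambda_j=\lambda_{j'}$. Cutting the sets $\tau+\RR v$, for $\tau\in\Delta_B$, by the graphs gives a fan that refines $\Delta$. This fan is projective. Indeed, if $\psi$ is a strictly convex support function for $\Delta_B$, then $y+tv\mapsto\psi(y)+\sum_j|t-\lambda_j(y)|$ is one for the new fan. Finally, replace $N'$ by a multiple on which all $\lambda_j$ are integral.

We obtain a projective toric variety with a surjective toric morphism to $X$, and a toric morphism $f$ to the smooth variety $B=X(\Delta_B)$. The pullback of $\cE$ is $m$-acyclic and has the same space $E^v(0)$. By (\ref{push2}), in which $\cO_X$ is an equivariant summand, its invariant cohomology contains that of $\cE$. So we may assume that the new variety is $X$.

Let $\tau$ be a maximal cone of $\Delta_B$, and number the functions so that $\lambda_1<\lambda_2<\cdots$ on its interior. Then $f^{-1}(U_\tau)$ is covered by two copies of $U_\tau\times\AA^1$ and the charts
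\begin{equation}\label{charts}
\{xy=\chi^{\lambda_{j+1}-\lambda_j}\}\subset U_\tau\times\AA^2.
\end{equation}
Thus $f$ is flat, and its fiber over a fixed point is a nodal chain of invariant curves. The bundle $F_q^*\cE$ is nef on each component. So it is acyclic on the chain, as one sees by removing one end component at a time. The set of points of $B$ over which it is not acyclic is closed and invariant and has no fixed point, so it is empty. Hence $F_q^*\cE$ has no higher direct images, and $f_*F_q^*\cE$ is locally free and commutes with base change.

Next we check that
\begin{equation}\label{basechange}
F_q^*f_*\cE\ \text{ is a direct summand of }\ f_*F_q^*\cE.
\end{equation}
Let $X_q$ be the base change of $X$ by $F_q\colon B\to B$. Its charts are those of $X$ with each $\lambda_j$ replaced by $q\lambda_j$, so it is a normal toric variety. The morphism $F_q\colon X\to X$ factors through a finite toric morphism $h\colon X\to X_q$ over $B$, and $\cO_{X_q}$ is a summand of $h_*\cO_X$. Now (\ref{basechange}) follows from base change and the projection formula.

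We claim that $f_*\cE$ is $(m-1)$-acyclic. Let $V\subseteq B$ be an invariant subvariety of dimension at most $m-1$. It is the transverse intersection of invariant prime divisors $G_1,\ldots,G_c$. Choose an ample line bundle $H$ on $B$ such that $H(-\sum_{j\in J}G_j)$ is nef for all $J\subseteq\{1,\ldots,c\}$. After replacing $H$ by a high power, Lemma~\ref{summand} reduces us to showing that $F_q^*f_*\cE\otimes H$ is acyclic on $V$ for all $q$. Put $Z=f^{-1}(V)$ and $\cG=\cO_Z\otimes f^*H$. By (\ref{basechange}) and base change, it suffices to show that $F_q^*\cE\otimes\cG$ is acyclic.

The subscheme $Z$ is invariant, of dimension at most $m$. By Lemmas~\ref{summand} and~\ref{uniform}, there are an ample line bundle $A$ on $X$ and an integer $s$ with two properties. First, $\cE'\otimes\cO_Z\otimes A$ is acyclic for every $m$-acyclic bundle $\cE'$. Second, $\cO_X$ is a summand of $F_{s*}A$. The projection formula holds for all coherent sheaves, since $F_s$ is finite. So $H^i(X,F_q^*\cE\otimes\cG)$ is a summand of
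\begin{equation}\label{thick}
H^i(X,F_{qs}^*\cE\otimes F_s^*\cG\otimes A).
\end{equation}
The sheaf $F_s^*\cO_V$ is the structure sheaf of $sG_1\cap\cdots\cap sG_c$. Since $f$ is flat, $F_s^*\cG$ therefore has a filtration with quotients
\[
\cO_Z\otimes f^*\bigl(H^s(-a_1G_1-\cdots-a_cG_c)\bigr),\qquad 0\leq a_j<s.
\]
The line bundles that occur here are nef, by the choice of $H$ and the convexity of the nef cone. Their tensor products with $F_{qs}^*\cE$ are $m$-acyclic by Lemma~\ref{nef_twist}. So (\ref{thick}) vanishes for $i>0$ by the choice of $A$. This proves the claim.

The one-parameter subgroup $T_v$ defined by $v$ acts trivially on $B$. Let $\cF$ be the summand of $f_*\cE$ on which it acts trivially. Then $\cF$ is an $(m-1)$-acyclic toric vector bundle, and
\[
H^i(B,\cF)=H^i(X,\cE)^{T_v}\supseteq H^i(X,\cE)^T.
\]
The fiber of $f$ over the identity is the closure of $T_v$. The fiber of $\cF$ at the identity consists of the $T_v$-invariant sections of $\cE$ on this curve. Such a section is determined by its value in $E$, and regularity at the limit point $t\to0$ forces this value to lie in $E^v(0)$. This gives the bound on the rank.
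\end{proof}

\section{A vanishing theorem and the criterion in rank $r$}\label{vanishing_section}

\begin{theorem}\label{vanishing}
Let $\cE$ be an $m$-acyclic toric vector bundle on a complete toric variety $X$. If $H^i(X,\cE)\neq0$, then
\[
\rk\cE\geq\binom{m+i}{i}.
\]
\end{theorem}

The bound is the rank of a module of syzygies in a Koszul complex. In this respect, and in its proof by Pascal's rule, the theorem resembles the multigraded case of the Buchsbaum--Eisenbud--Horrocks conjecture \cite{Charalambous,Santoni}.

\begin{proof}
We use induction on $n$, for all $m\geq0$ and $i\geq0$ at once. There is nothing to prove if $m=0$ or $i=0$, and this covers $n=0$. So assume that $m,i\geq1$. By (\ref{push}), applied to Frobenius pullbacks, the inductive hypothesis gives the same bound in lower dimension when $H^i(\cE\otimes\Theta_u)\neq0$ for some $u$.

By Proposition~\ref{stability} and (\ref{push2}), we may assume that $X$ is smooth and projective. After twisting by a character, we may assume that $H^i(X,\cE)^T\neq0$. For $u\in M_\RR$, put
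\[
h(u)=\dim H^i(X,\cE\otimes\Theta_u)^T.
\]
We may also assume that $h$ is nonzero on a neighborhood of the origin. To arrange this, choose an ample invariant divisor $G$ with all coefficients positive, and an integer $q$ larger than these coefficients. For $u$ near the origin we have $\lfloor(G-\divisor(u))/q\rfloor=0$. By (\ref{scaling}), it is then enough to replace $\cE$ by the $m$-acyclic bundle $(F_q^*\cE)(G)$.

On the other hand, $h$ vanishes outside a bounded set. Indeed, for $w\in M$, the number $h(u+w)$ is the dimension of the weight $w$ part of $H^i(X,\cE\otimes\Theta_u)$. Only finitely many divisors $\lfloor-\divisor(u)\rfloor$ occur as $u$ runs over a bounded fundamental domain for $M$.

The function $h$ is constant on the cells of the arrangement of hyperplanes $\<\,\cdot\,,v_\rho\>=j$, for $j\in\ZZ$. So there are rational points $u$ and $u'$ in adjacent open chambers with
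\[
h(u)\neq0\qquad\text{and}\qquad h(u')=0.
\]
Let $w$ be a point in the relative interior of the wall between these chambers, and let $z$ be either $u$ or $u'$. At most two rays are orthogonal to the wall, and if there are two, then they are opposite. Therefore either $\Theta_z=\Theta_w$, or $\Theta_z=\Theta_w(-D_\rho)$ for a single ray $\rho$. In the second case $j=\<w,v_\rho\>$ is an integer with $j<\<z,v_\rho\><j+1$, and there is an exact sequence
\begin{equation}\label{wall}
0\to\cE\otimes\Theta_z\to\cE\otimes\Theta_w\to(\cE\otimes\Theta_w)|_{D_\rho}\to0.
\end{equation}
Choose $w_0\in M$ with $\<w_0,v_\rho\>=j$. Since $X$ is smooth, $\Theta_w|_{D_\rho}$ is isomorphic to the sheaf $\Theta_{w-w_0}$ of the toric variety $D_\rho$. So the inductive hypothesis applies to twists by this line bundle.

Suppose first that $h(w)\neq0$, and take $z=u'$. Then $\Theta_z\neq\Theta_w$, and (\ref{wall}) shows that $H^i(D_\rho,\cE\otimes\Theta_w)\neq0$. The theorem follows by induction.

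Suppose now that $h(w)=0$, and take $z=u$. Again $\Theta_z\neq\Theta_w$, and this time (\ref{wall}) shows that
\[
H^{i-1}(D_\rho,\cE\otimes\Theta_w)^T\neq0.
\]
The one-parameter subgroup defined by $v_\rho$ acts trivially on $D_\rho$, so it splits $\cE|_{D_\rho}$ into eigenbundles. Let $\cE'$ be the eigenbundle for which it acts trivially on $\cE'\otimes\Theta_w$. Then $H^{i-1}(D_\rho,\cE'\otimes\Theta_w)\neq0$. The rank of $\cE'$ is the dimension of the space of $T$-invariant sections of the last term of (\ref{wall}) over $U_\rho$. As $\cE'$ is $m$-acyclic, (\ref{invariants}) and the inductive hypothesis give
\begin{equation}\label{first}
\dim E^{v_\rho}(j)/E^{v_\rho}(j+1)=\rk\cE'\geq\binom{m+i-1}{i-1}.
\end{equation}

Next choose $q$ with $qu\in M$, and consider the $m$-acyclic bundle $\widetilde\cE=F_q^*\cE\otimes\Theta_{qu}$. By (\ref{scaling}), the space $H^i(X,\widetilde\cE)^T$ has dimension $h(u)\neq0$. The filtration of $\widetilde\cE$ satisfies
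\[
\widetilde E^{v_\rho}(0)=E^{v_\rho}(\<u,v_\rho\>)=E^{v_\rho}(j+1).
\]
Apply Proposition~\ref{projection} to $\widetilde\cE$ and $v_\rho$. It produces an $(m-1)$-acyclic bundle $\cF$ in dimension $n-1$ with $H^i(\cF)\neq0$. By induction,
\begin{equation}\label{second}
\dim E^{v_\rho}(j+1)\geq\rk\cF\geq\binom{m+i-1}{i}.
\end{equation}
Adding (\ref{first}) and (\ref{second}) gives $\rk\cE\geq\dim E^{v_\rho}(j)\geq\binom{m+i}{i}$.
\end{proof}

\begin{corollary}\label{rank}
A toric vector bundle of rank $r$ on a complete toric variety is Frobenius acyclic if and only if it is $r$-acyclic.
\end{corollary}

\begin{proof}
If $\cE$ is $r$-acyclic, then so is each $F_q^*\cE$. Since $\binom{r+i}{i}>r$ for $i\geq1$, the theorem shows that $F_q^*\cE$ is acyclic. The converse is Proposition~\ref{stability}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Part (i) is contained in Proposition~\ref{comparison}. For (ii), use that proposition with $m=r$ and with $m=n$. The two resulting conditions are equivalent by Corollary~\ref{rank}, applied to $\cE$ in the semipositive case and to $F_q^*\cE\otimes L^{-1}$ in the ample case.
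\end{proof}

\begin{remark}
There is a precedent for a toric criterion in which the rank bounds the dimension that must be examined. Klyachko \cite[Section~6]{Klyachko} uses a Helly-type property of filtrations to show that equivariant bundles of rank less than $n$ on $\PP^n$ split.
\end{remark}

To construct sections we need a version of the theorem for a single weight.

\begin{corollary}\label{weight}
Let $\cE$ be an $m$-acyclic toric vector bundle, with $m\geq1$. If $\dim E^v(0)<\binom{m+i-1}{i}$ for some primitive $v\in N$, then $H^i(X,\cE)^T=0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{vanishing} to the bundle $\cF$ of Proposition~\ref{projection}.
\end{proof}

\section{Sections of toric vector bundles and resolutions by nef line bundles}

\begin{theorem}\label{sections}
Let $\cE$ be an $m$-acyclic toric vector bundle of rank $r$ on a complete toric variety $X$, with $m\geq1$. The evaluation map $H^0(X,\cE)\to\cE(x)$ has rank at least $\min\{m,r\}$ for every $x\in X$, and rank at least $\min\{m+1,r\}$ for every $x\in T$.
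\end{theorem}

In particular, an $r$-acyclic bundle is globally generated, and a nef toric bundle of rank two is globally generated over the torus. The following lemma identifies the sections. For $m=1$, they are the sections of highest weight found in the proof of \cite[Theorem~6.1]{HMP}. We may assume that $n\geq1$.

\begin{lemma}\label{lifting}
In the setting of the theorem, let $u_1,\ldots,u_r$ be the weights of $\cE(x_\sigma)$, and let $v\in N$ lie in the interior of the maximal cone $\sigma$. Let $u\in M$, and suppose that $\<u_j,v\>>\<u,v\>$ for fewer than $m$ indices $j$. Then $H^0(X,\cE)_u\to\cE(x_\sigma)_u$ is surjective.
\end{lemma}

\begin{proof}
We may assume that $u=0$ and that $v$ is primitive. The hypothesis then says that $\dim E^v(1)<m$. Let $g\colon X'\to X$ be a smooth projective toric modification whose fan has a ray through $v$, and let $S$ be the corresponding divisor. Put $\cE'=g^*\cE$. Since $g(S)=x_\sigma$, we have $H^0(S,\cE')=\cE(x_\sigma)$. Also $H^0(X',\cE')=H^0(X,\cE)$. So it suffices to prove that $H^1(X',\cE'(-S))^T=0$.

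There is an ample invariant divisor $G$ on $X'$ whose coefficient along $S$ is negative and whose other coefficients are positive. To find it, start with an ample invariant divisor $D$. Choose a rational point $w$ just outside $P_D$, near a relative interior point of the facet that corresponds to $S$. Then take a multiple of $D+\divisor(w)$.

For large $q$ we have $\lfloor G/q\rfloor=-S$. The bundle $\widetilde\cE=(F_q^*\cE')(G)$ is $m$-acyclic. By (\ref{invariants}) and (\ref{scaling}),
\[
\widetilde E^v(0)=E^v(1)\qquad\text{and}\qquad
H^1(X',\widetilde\cE)^T\simeq H^1(X',\cE'(-S))^T.
\]
The required vanishing is Corollary~\ref{weight} with $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}]
We may assume that $m\leq r$. Fix a maximal cone $\sigma$ and a lattice point $v$ in its interior. Number the weights so that $\<u_1,v\>\geq\cdots\geq\<u_r,v\>$, and put $t=\<u_m,v\>$. For each $j$ with $\<u_j,v\>\geq t$, the lemma gives a global section $s_j$ of weight $u_j$, and these can be chosen linearly independent at $x_\sigma$. So the evaluation map has rank at least $m$ at each fixed point. The locus where its rank is less than $m$ is closed and invariant, and hence is empty.

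For the second assertion, let $r>m$, and let $W\subseteq E$ be the space of values of global sections at the identity. Suppose that $\dim W=m$. The sections $s_j$ are independent at the identity, since the locus where they are dependent is closed and invariant and misses $x_\sigma$. Their values lie in $E^v(t)$, and so they form a basis for it. Hence $W=E^v(t)$. This shows that $W$ is a member of the filtration $E^v$ for every lattice point $v$ in the interior of a maximal cone.

The evaluation map has rank $m$ on $T$, and therefore has rank exactly $m$ everywhere. Its cokernel is a toric vector bundle with fiber $E/W\neq0$, and it is nef on the invariant curves. By the first assertion, applied with $m=1$, the cokernel has a nonzero section of some weight $u$. Let $e\in E\smallsetminus W$ represent its value at the identity.

Over each $U_\sigma$ this section lifts to a section of $\cE$ of weight $u$. So $e\in E^v(\<u,v\>)+W$ for all $v\in\sigma$. If $v$ is a lattice point in the interior of a maximal cone, then one of these two subspaces contains the other. Since $e\notin W$, we get $e\in E^v(\<u,v\>)$. The rays through such points are dense, and this condition on $v$ is closed, so it holds for all $v\in N_\RR$. Thus $e$ is the value of a global section of $\cE$, which contradicts $e\notin W$.
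\end{proof}

The conclusion of Corollary~\ref{rank} can also be expressed without cohomology. Let $P\subset M_\RR$ be a lattice polytope whose support function $v\mapsto\max_{u\in P}\<u,v\>$ is linear on the cones of $\Delta$. We write $L_P$ for the nef equivariant line bundle generated by the $\chi^{-u}$ with $u\in P\cap M$. The next proof uses the polytopes of \cite{DJS}, and resolutions of representations of posets as in \cite{Perling}.

\begin{proposition}
A toric vector bundle $\cE$ of rank $r$ is $r$-acyclic if and only if there is a generically finite surjective toric morphism $g\colon X'\to X$, with $X'$ complete, such that $g^*\cE$ has a finite left resolution by direct sums of nef line bundles.
\end{proposition}

\begin{proof}
Nef line bundles are Frobenius acyclic, so the condition is sufficient by Proposition~\ref{stability}. Conversely, suppose that $\cE$ is $r$-acyclic, and hence Frobenius acyclic. For $u\in M_\RR$, put
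\[
E_u=H^0(X,\cE\otimes\Theta_u)^T=\bigcap_{v\in N_\RR}E^v(\<u,v\>).
\]
Only finitely many nonzero subspaces $S$ occur in this way. For each of them, $\{u\mid S\subseteq E_u\}$ is a rational polytope. Let $\cP$ be the set of nonempty intersections of these polytopes, ordered by inclusion. After passing to a sublattice of $N$ and refining $\Delta$, we may assume that $X$ is projective and that $L_P$ is defined for all $P\in\cP$.

The space $\Hom(L_{P'},L_P)^T$ is $k$ if $P'\subseteq P$, and is zero otherwise. The contravariant functor
\[
P\longmapsto\Hom(L_P,\cE)^T=\bigcap_{u\in P}E_u
\]
on the finite poset $\cP$ has a finite resolution by finite sums of representable functors. This resolution comes from a bounded complex $\cC=(\cdots\to\cC_1\to\cC_0\to\cE)$, in which each $\cC_j$ is a sum of bundles $L_P$.

If $u$ lies in no member of $\cP$, then the complex $H^0(X,\cC\otimes\Theta_u)^T$ is zero. Otherwise it is the value of our resolution at the smallest member containing $u$. So it is exact for all $u$. Translating $u$ by $M$ shows that the whole complex $H^0(X,\cC\otimes\Theta_u)$ is exact. The terms of $\cC\otimes\Theta_u$ are acyclic, so its hypercohomology vanishes. By Lemma~\ref{nef_twist}, the same is true of $\cC\otimes L$ for every ample $L$. Serre's theorems now show that $\cC$ is exact.
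\end{proof}

\section{Examples}\label{examples}

We begin with the sharpness of Theorems~\ref{criterion} and~\ref{vanishing}. The first example is a variant of one due to Fujino, recorded in \cite[Section~4]{HMP}.

\begin{example}\label{koszul}
Let $m,i\geq1$, let $n=m+i$, and put $\cE=\Omega^i_{\PP^n}(n)$. This bundle has rank $\binom{m+i}{i}$. Its restriction to a coordinate subspace $\PP^m$ is a sum of bundles $\Omega^j_{\PP^m}(m+j)$. For $j=0$ this is a nef line bundle. For $j\geq1$ the Koszul complex gives a left resolution by sums of $\cO(m-1),\ldots,\cO(j-1)$. So $\cE$ is $m$-acyclic.

On $\PP^n$, the Koszul complex gives a left resolution of $\cE$ of length $m$. Its last term is $\cO(-1)$, and its other terms are sums of nef line bundles. Therefore
\begin{equation}\label{nonzero}
H^i\bigl(\PP^n,(F_q^*\cE)(a)\bigr)\simeq H^n(\PP^n,\cO(a-q))\neq0
\qquad(a\geq0,\ q>a+n).
\end{equation}
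Thus $F_q^*\cE$ attains the bound in Theorem~\ref{vanishing}.

Now take $i=1$ and $n=r\geq2$. For large $q$, the bundle $(F_q^*\cE)(1)$ has rank $r$ and is $F$-ample on every subvariety of dimension at most $r-1$, by Proposition~\ref{comparison}. By (\ref{nonzero}) it is not even $F$-semipositive. So the dimension $r$ in Theorem~\ref{criterion}(ii) cannot be lowered.
\end{example}

\begin{example}\label{null}
Theorem~\ref{criterion}(ii) fails without equivariance, even if all subvarieties of dimension at most $r$ are tested. A nondegenerate alternating form on $k^4$ gives a nowhere vanishing section of $\Omega^1_{\PP^3}(2)$, and hence an exact sequence
\[
0\to\cO_{\PP^3}(1)\to\Omega^1_{\PP^3}(3)\to\cN\to0.
\]
Here $\cN$ is a twist of the null correlation bundle, of rank two. The first two terms are $F$-semipositive on every subscheme of dimension at most two, by Example~\ref{koszul} and Proposition~\ref{comparison}. The long exact sequence shows that the same holds for $\cN$. However, (\ref{nonzero}) gives $H^1(\PP^3,(F_q^*\cN)(a))\neq0$ for $a\geq0$ and $q>a+3$, in every characteristic. So $\cN$ is not $F$-semipositive. Note that $\cN$ is equivariant for the symplectic group, and so for a two-dimensional torus.
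\end{example}

The remaining examples generalize the kernels of evaluation maps studied in \cite[Section~4]{HMP}. Let $Q$ be a lattice polytope, and let $Q_0,\ldots,Q_s\subseteq Q$ be lattice polytopes whose union contains the vertices of $Q$. Choose a smooth projective $X$ on which all of their line bundles are defined. The inclusions $L_{Q_j}\subseteq L_Q$ give an exact sequence of toric vector bundles
\begin{equation}\label{kernel}
0\to\cK\to L_{Q_0}\oplus\cdots\oplus L_{Q_s}\to L_Q\to0.
\end{equation}
Pulling back by $F_q$ multiplies all of the polytopes by $q$.

An invariant subvariety $V$ determines a face $Q_V$ of $Q$, of dimension at most $\dim V$. Nef line bundles are acyclic on $V$, and their sections on $V$ extend to $X$. It follows that $H^i(V,F_q^*\cK)=0$ for $i\geq2$, and that
\begin{equation}\label{holes}
h^1(V,F_q^*\cK)=\#\Bigl(\tfrac1qM\cap\bigl(Q_V\smallsetminus\textstyle\bigcup_jQ_j\bigr)\Bigr).
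\end{equation}
In particular, $\cK$ is $m$-acyclic if the $Q_j$ cover all faces of $Q$ of dimension at most $m$.

\begin{example}\label{sharp_sections}
Both bounds in Theorem~\ref{sections} are attained, for all $r>m\geq1$. Let $n=m+1$, and consider the lattice simplices
\[
Q=\Bigl\{y\in\RR_{\geq0}^{n+1}\Bigm|\sum_{j=0}^n y_j=n(n+1)\Bigr\},
\qquad Q_j=\{y\in Q\mid y_j\geq n+1\}.
\]
We identify their affine span with $M_\RR$ by choosing a lattice point as the origin. The $Q_j$ cover the boundary of $Q$, but none of them contains the interior point $w=(n,\ldots,n)$. Replace $Q_0$ by the convex hull $Q_0'$ of $Q_0$ and $w$, and form the kernel $\cK$ as in (\ref{kernel}). It is $m$-acyclic, of rank $m+1$.

The point $w$ is a vertex of $Q_0'$, so it is the weight of $L_{Q'_0}$ at some fixed point $x$. It is not a vertex of $Q$, so it is a weight of $\cK(x)$. On the other hand, $H^0(X,\cK)_w=0$, because $w$ lies in only one of $Q_0',Q_1,\ldots,Q_n$. So the evaluation map of $\cK$ has rank at most $m$ at $x$. The same holds for every $F_q^*\cK$.

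The points near $w$ that lie outside $Q'_0$ are not covered. By (\ref{holes}), the dimension of $H^1(X,F_q^*\cK)$ tends to infinity with $q$. Choose $r-m-1$ linearly independent eigenvectors in this space. They define an equivariant extension
\[
0\to F_q^*\cK\to\cE\to\cO_X^{\oplus(r-m-1)}\to0,
\]
where $T$ acts on the trivial summands by suitable characters. The bundle $\cE$ is $m$-acyclic, of rank $r$. The connecting map is injective, so $H^0(X,\cE)=H^0(X,F_q^*\cK)$. The evaluation map of $\cE$ therefore has rank at most $m$ at $x$, and rank at most $m+1$ everywhere.
\end{example}

\begin{example}
For every $n\geq2$ there is a toric vector bundle of rank two on a smooth projective toric $n$-fold that is not globally generated, although its restriction to every proper invariant subvariety is.

Start with the triangles $Q,Q_0,Q_1,Q_2$ of the previous example for $m=1$. Their kernel is $F_3^*(\Omega^1_{\PP^2}(2))$, which is globally generated. Replace each of them by its product with the cube $[-1,1]^{n-2}$. The new kernel $\cK_0$ is a pullback of the old one tensored with a nef line bundle, so it is globally generated. Now let $Q_0'$ be the convex hull of $Q_0$ and the interior point $(w,0)$ of $Q$. Let $\cK$ be the kernel for $Q_0',Q_1,Q_2$, and work on a variety $X$ that carries both bundles. As before, $\cK$ is not globally generated.

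Let $V$ be an invariant prime divisor. Suppose first that $L_{Q_0'}\to L_Q$ vanishes on $V$. Then so does $L_{Q_0}\to L_Q$. Hence $\cK|_V$ is the direct sum of $L_{Q'_0}|_V$ and the kernel of $(L_{Q_1}\oplus L_{Q_2})|_V\to L_Q|_V$, and this kernel is a summand of $\cK_0|_V$.

Otherwise, the face of $Q_0'$ determined by $V$ lies in the proper face $Q_V$. It does not contain $(w,0)$, so its vertices lie in $Q_0$. Thus $L_{Q_0}\to L_{Q'_0}$ is an isomorphism at all fixed points of $V$, and therefore along $V$. It follows that $\cK|_V\simeq\cK_0|_V$. In both cases $\cK|_V$ is globally generated.
\end{example}

\section{Open questions}

In positive characteristic, Fujita's vanishing theorem shows that a line bundle that is nef on every curve is $F$-semipositive. Example~\ref{null} shows that surfaces do not suffice in rank two, but it leaves room for a larger bound.

\begin{question}
Is there a number $d(r)$ such that a vector bundle of rank $r$ on a projective variety in positive characteristic is $F$-semipositive whenever it is so on all subvarieties of dimension at most $d(r)$?
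\end{question}

One can also ask for the vanishing of cohomology only in degrees greater than some $i\geq1$. For line bundles this leads to the notion of $i$-ampleness. An example of Totaro \cite{Totaro} on a toric threefold shows that surfaces do not detect $1$-ampleness.

\begin{question}
Is $i$-ampleness of toric line bundles detected by the invariant subvarieties of some dimension that depends only on $i$?
\end{question}

\end{document}
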